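\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bL}{\mathbf L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\slh}{\widehat{\mathfrak{sl}_n}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pa}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\rel}[1]{\smallskip\noindent{\rm(#1)}\ \ }

\begin{document}

\title[A Short Proof of the Drinfel'd Isomorphism]
{Two-parameter Quantum Affine Algebra $U_{r,s}(\slh)$, Lusztig's
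Symmetries and a Short Proof of the Drinfel'd Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 17B37; Secondary 17B67, 81R50}
\keywords{Quantum affine algebra, Drinfel'd realization, Drinfel'd
isomorphism, braid group action.}

\begin{abstract}
We give a short proof of the Drinfel'd isomorphism theorem of Hu,
Rosso and Zhang for $U_{r,s}(\slh)$ $(n>2)$. The one-parameter theorem
is not assumed but proved along the way, and the only result quoted is
Lusztig's braid group action. The relations at the affine node are
obtained by gluing three homomorphic images of $U_q(\mathfrak{sl}_n)$,
and injectivity by writing down the inverse map. The argument needs no
PBW basis, triangular decomposition or specialization.
\end{abstract}

\maketitle

\section{Introduction}

\pa{1.1} In 1987, Drinfel'd [Dr] announced that a quantum affine
algebra has a second presentation, by loop generators. In 1994, Beck
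[B] constructed a homomorphism from this presentation to the
Drinfel'd-Jimbo one, using the extended affine braid group and earlier
results for $\widehat{\mathfrak{sl}_2}$. In 1998, Jing [J] approached
the map in the opposite direction by calculations with quantum Lie
brackets. Damiani later pointed out what remained to be done in both
approaches and gave a complete proof. In [Da1] she simplified the loop
relations, and in [Da2] she proved injectivity by means of PBW bases,
integral forms and an analysis of the classical limit.

\pa{1.2} In 2008, Hu-Rosso-Zhang [HRZ] extended the two-parameter
quantum groups of Benkart-Witherspoon [BW] to affine type $A$. Their
main theorem [HRZ, Theorem 3.12] identifies $U_{r,s}(\slh)$, $n>2$, with
its Drinfel'd realization. They check the relations at the affine node
by long bracket calculations, and refer injectivity to the
one-parameter theorem by specialization. In 2025, Martin-Tsymbaliuk [MT]
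noted that injectivity had not been properly proved, and deduced the
two-parameter theorem from the one-parameter one by a bicharacter
twist. This is the shortest route known to us, but it rests on the
one-parameter theorem, and so on the work recalled in {\bf 1.1}.

\pa{1.3} The purpose of this paper is to prove the whole theorem,
one-parameter case included, in a few pages. The main simplification
concerns the affine node. Removing any vertex from the affine Dynkin
diagram leaves a diagram of type $A_{n-1}$. Correspondingly, we map
$U_q(\mathfrak{sl}_n)$ to the loop presentation in three ways, which
omit the vertices $0$, $1$ and $n-1$, and observe that the three maps
agree where they overlap. A Drinfel'd-Jimbo relation involves at most
two vertices, so it holds automatically. This replaces the calculations
of [HRZ, 4.2].

For the inverse map, we show that the loop presentation follows from
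the relations of the shifted copies of $U_q(\mathfrak{sl}_n)$ and one
exchange relation between adjacent vertices. These are immediate from
the braid group action, so no result for $\widehat{\mathfrak{sl}_2}$ is
needed. That the two maps are mutually inverse then takes a few lines.
Finally, the second parameter is removed by a change of generators.

\pa{1.4} Several ingredients are borrowed. The commuting elements in
{\bf 2.3} are Bernstein's (see [L1]), and their use to define loop
generators is Beck's. The reduction of the loop relations in {\bf 3.2}
is close to those of Damiani [Da1] and Cautis-Licata [CL], where the
ideas of Steps 1, 2, 4 and 5 of our proof can be found; [CL] also
proposes a presentation without Heisenberg generators. Step 3 is in the
spirit of the minimal presentations of Yangians [Le], [GNW]. Bijectivity
has been obtained by comparing maps in the two directions in [JZ] and,
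for superalgebras, in [Tr]. The change of generators in {\bf 4.5} is a
form of the twist used in [AST], [HP] and [MT]. The gluing argument is
reminiscent of the Curtis-Tits presentation of groups; we have not
seen it applied to the Drinfel'd isomorphism.

\pa{1.5} Section 2 recalls $U_{r,s}(\slh)$ and Lusztig's symmetries,
and constructs the translations. Section 3 gives the Drinfel'd
realization, its reduced presentation, and the statement of the
theorem. The formulas printed in [HRZ] need a rescaling at the affine
node, which is explained in Remark 3.5. Section 4 contains the proof.

\section{Quantum Affine Algebra $U_{r,s}(\slh)$ and Lusztig's Symmetries}

\pa{2.1} Let $r,s$ be indeterminates, and let $\KK\supset\mathbb Q(r,s)$
be a field containing $p=(rs)^{1/2}$, which occurs in the Drinfel'd
relations. Put
\[
q=r/p,\qquad \nu=q-q^{-1},\qquad [k]=(q^k-q^{-k})/\nu,
\]
so that $s=p/q$ and $r-s=p\nu$. Fix $n>2$, and let $I_0=\ZZ/n\ZZ$ and
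$I=\{1,\dots,n-1\}\subset I_0$. For $i,j\in I_0$, set
\[
a_{ij}=2\delta_{ij}-\delta_{i,j+1}-\delta_{i,j-1},\qquad
m_{ij}=\delta_{i,j+1}-\delta_{i,j-1},\qquad
\la i,j\ra=q^{a_{ij}}p^{m_{ij}}.
\]
Thus $\la i,i\ra=rs^{-1}$, $\la i+1,i\ra=s$ and $\la i,i+1\ra=r^{-1}$,
as in [HRZ]. We write $[x,y]_\lambda=xy-\lambda yx$ and
\[
S_\lambda(x,x';y)=(xx'+x'x)y-\lambda[2](xyx'+x'yx)+\lambda^2y(xx'+x'x).
\]

\begin{defi}
The algebra $U=U_{r,s}(\slh)$ has generators $e_i,f_i$ and invertible
\emph{toral} generators $\om_i,\om_i',\gamma^{1/2},\gamma'^{1/2},D,D'$
$(i\in I_0)$, with the following relations.

\rel{A1} The toral generators commute, $\gamma^{1/2}$ and
$\gamma'^{1/2}$ are central, and
\[
\gamma=\om_0\cdots\om_{n-1},\qquad
\gamma'=\om'_0\cdots\om'_{n-1},\qquad \gamma^{1/2}\gamma'^{1/2}=p.
\]

\rel{A2} Conjugation by $\om_j$ and $D$ multiplies $e_i$ by
$\la i,j\ra$ and $r^{\delta_{0i}}$ respectively, and $f_i$ by the
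inverse scalars.

\rel{A3} The same holds for $\om_j'$ and $D'$, with the scalars
$\la j,i\ra^{-1}$ and $s^{\delta_{0i}}$.

\rel{A4} $[e_i,f_j]=\delta_{ij}(\om_i-\om_i')/(r-s)$.

\rel{A5} $[e_i,e_j]=[f_i,f_j]=0$ if $a_{ij}=0$.

\rel{A6} $S_{p^{m_{ji}}}(e_i,e_i;e_j)=0$ if $a_{ij}=-1$.

\rel{A7} $S_{p^{-m_{ji}}}(f_i,f_i;f_j)=0$ if $a_{ij}=-1$.
\end{defi}

\pa{2.2} Consider generators $E_i,F_i,K_i^{\pm1}$ and the relations
\begin{equation}\label{DJ}
\begin{gathered}
K_iK_j=K_jK_i,\quad K_iE_jK_i^{-1}=q^{a_{ij}}E_j,\quad
K_iF_jK_i^{-1}=q^{-a_{ij}}F_j,\\
\nu[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1}),\qquad
[E_i,E_j]=[F_i,F_j]=0\quad(a_{ij}=0),\\
S_1(E_i,E_i;E_j)=S_1(F_i,F_i;F_j)=0\quad(a_{ij}=-1).
\end{gathered}
\end{equation}
With indices in $I$, they define $\bV=U_q(\mathfrak{sl}_n)$. With
indices in $I_0$, and a further central generator $\kappa$ such that
$\kappa^2=K_0\cdots K_{n-1}$, they define $\bU=U_q(\slh)$. Put
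$C=\kappa^2$ and $K_\theta=K_1\cdots K_{n-1}$. Throughout, the letter
$u$ stands for any one of $E,F,K$.

The next theorem is the only result we quote. The $T_i$ are the
automorphisms $T''_{i,-1}$ of [L2, 37.1.2--37.1.3]; see [L2, 39.4.3] for
the braid relations, and [L2, 33.1.5] for the presentation \eqref{DJ}.

\begin{theorem}[Lusztig]
For each vertex $i$, there is an automorphism $T_i$ of $\bV$ $($resp. of
$\bU$, fixing $\kappa)$ such that $T_i(K_j)=K_jK_i^{-a_{ij}}$ and
\begin{gather*}
T_i(E_i)=-F_iK_i^{-1},\qquad T_i(F_i)=-K_iE_i,\qquad
T_i(u_j)=u_j\quad(a_{ij}=0),\\
T_i(E_j)=[E_i,E_j]_q,\qquad T_i(F_j)=[F_j,F_i]_{q^{-1}}\quad(a_{ij}=-1).
\end{gather*}
Moreover, $T_iT_j=T_jT_i$ if $a_{ij}=0$, and $T_iT_jT_i=T_jT_iT_j$ if
$a_{ij}=-1$.
\end{theorem}

Say that an automorphism $g$ \emph{carries $i$ to $j$} if $g(u_i)=u_j$
for all three $u$ and $gT_ig^{-1}=T_j$. If $i=j$, say that $g$
\emph{fixes} $i$. Thus $T_j$ fixes $i$ when $a_{ij}=0$. When
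$a_{ij}=-1$, the product $T_iT_j$ carries $i$ to $j$, since
\[
T_iT_j(E_i)=-\bigl[[E_i,E_j]_q,F_i\bigr]K_i^{-1}=E_j,\quad
T_iT_j(F_i)=-K_i\bigl[E_i,[F_j,F_i]_{q^{-1}}\bigr]=F_j.
\]
Put $c=T_1T_2\cdots T_{n-1}$ and $c'=T_{n-1}\cdots T_2T_1$. It follows that
\begin{equation}\label{cox}
c\ \text{carries $j$ to $j+1$},\qquad c'\ \text{carries $j+1$ to $j$}
\qquad(1\le j\le n-2).
\end{equation}
Also, $\bU$ has the rotation $\rho$, which fixes $\kappa$ and carries
every $j\in I_0$ to $j+1$.

\pa{2.3} We now construct the translations.

\begin{prop}
There are commuting automorphisms $\Lambda_i$ $(i\in I)$ of $\bU$ which
fix $\kappa$, such that $\Lambda_1=\rho c^{-1}$ and, for $i,j\in I$,

{\rm(i)} $\Lambda_i(u_j)=u_j$ if $j\ne i$;

{\rm(ii)} $\Lambda_iT_i(u_j)=\Lambda_jT_j(u_i)$ if $a_{ij}=-1$;

{\rm(iii)} $\Lambda_i(K_i)=C^{-1}K_i$.
\end{prop}

\begin{proof}
Put $Y_1=\rho c^{-1}$, $Y_{i+1}=T_iY_iT_i$ for $i\le n-2$, and
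$\Lambda_i=Y_1\cdots Y_i$.

\smallskip
(a) \emph{$Y_i$ fixes every $j\in I$ other than $i-1$ and $i$.} For
$Y_1$, this is \eqref{cox}. By induction, $Y_{i+1}$ fixes $j$ when
$|j-i|\ge2$. It also fixes $i-1$, because
$Y_{i+1}=(T_iT_{i-1})Y_{i-1}(T_{i-1}T_i)$ and $Y_{i-1}$ fixes $i$.

\smallskip
(b) \emph{$Y_iY_{i+1}$ fixes $i$.} We have
$Y_1Y_2=(\rho T_{n-1}^{-1}\cdots T_2^{-1})^2=\rho^2w^{-1}$, where
\[
w=(T_2\cdots T_{n-1})(T_1\cdots T_{n-2})
=(T_2T_1)(T_3T_2)\cdots(T_{n-1}T_{n-2}).
\]
Both $w$ and $\rho^2$ carry $n-1$ to $1$, which settles $i=1$. The other
cases follow by induction, since (a) gives
\[
Y_{i+1}Y_{i+2}=T_iY_iY_{i+2}T_i=(T_iT_{i+1})\,Y_iY_{i+1}\,(T_{i+1}T_i).
\]

By (b), $T_i$ commutes with $Y_iT_iY_iT_i$, which means that $Y_{i+1}$
commutes with $Y_i$. For $k>i+1$, the element $Y_k$ is a word in
$Y_{i+1},T_{i+1},\dots,T_{k-1}$, so it commutes with $Y_i$ by (a). Hence
the $\Lambda_i$ commute, and (i) follows from (a) and (b). For (ii),
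apply $\Lambda_i$ to
\[
Y_{i+1}T_{i+1}(u_i)=T_iY_iT_iT_{i+1}(u_i)=T_iY_i(u_{i+1})=T_i(u_{i+1}).
\]
Finally, $\Lambda_1$ sends $c(K_{n-1})=K_\theta^{-1}$ to
$K_0=CK_\theta^{-1}$, which with (i) gives (iii) for $i=1$. By (ii) with
$u=K$, the element $\Lambda_i(K_i)K_i^{-1}$ does not depend on $i$.
\end{proof}

\section{Drinfel'd Realization and a Reduced Presentation}

\pa{3.1} In this section, $i,j\in I$. For $\ell\neq0$, put
$b_{ij}(\ell)=[\ell a_{ij}]/\ell$. The following is [HRZ, Definition 3.1]
in our notation.

\begin{defi}
The algebra $\cU=\cU_{r,s}(\slh)$ has generators $x_i^\pm(k)$,
$a_i(\ell)$ $(k\in\ZZ$, $0\ne\ell\in\ZZ)$ and invertible toral
generators $\om_i,\om_i',\gamma^{1/2},\gamma'^{1/2},D,D'$, with the
following relations.

\rel{D1} The toral generators commute, $\gamma^{1/2}$ and
$\gamma'^{1/2}$ are central, and $\gamma^{1/2}\gamma'^{1/2}=p$.

\rel{D2} $\displaystyle[a_i(\ell),a_j(\ell')]=\delta_{\ell+\ell',0}\,
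p^{|\ell|-1}\frac{[\ell a_{ij}]}{|\ell|}\cdot
\frac{\gamma^{|\ell|}-\gamma'^{|\ell|}}{r-s}$.

\rel{D3} $a_i(\ell)$ commutes with $\om_j$ and $\om_j'$.

\rel{D4} Conjugation by $D$ (resp. $D'$) multiplies $x_i^\pm(k)$ and
$a_i(k)$ by $r^k$ (resp. $s^k$).

\rel{D5} Conjugation by $\om_i$ (resp. $\om_i'$) multiplies $x_j^\pm(k)$
by $\la j,i\ra^{\pm1}$ (resp. $\la i,j\ra^{\mp1}$).

\rel{D6} $[a_i(\ell),x_j^\pm(k)]=\pm p^{|\ell|-1}b_{ij}(\ell)\,
\gamma_\ell^{\pm\ell/2}x_j^\pm(k+\ell)$, where $\gamma_\ell=\gamma'$ for
$\ell>0$ and $\gamma_\ell=\gamma$ for $\ell<0$.

\rel{D7} $[x_i^\pm(k+1),x_j^\pm(l)]_{\la j,i\ra^{\pm1}}
+p^{\pm m_{ji}}[x_j^\pm(l+1),x_i^\pm(k)]_{\la i,j\ra^{\pm1}}=0$.

\rel{D8} $\displaystyle[x_i^+(k),x_j^-(l)]=\frac{\delta_{ij}}{r-s}
\bigl(\gamma'^{-k}\gamma^{-\frac{k+l}2}\om_i(k+l)
-\gamma^{l}\gamma'^{\frac{k+l}2}\om_i'(k+l)\bigr)$, where
\begin{align*}
\sum_{d\in\ZZ}\om_i(d)z^d&=\om_i\exp\Bigl((r-s)\sum_{\ell>0}a_i(\ell)z^\ell\Bigr),\\
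\sum_{d\in\ZZ}\om'_i(-d)z^d&=\om'_i\exp\Bigl(-(r-s)\sum_{\ell>0}a_i(-\ell)z^\ell\Bigr).
\end{align*}

\rel{D9} $[x_i^\pm(k),x_j^\pm(l)]=0$ if $a_{ij}=0$, and
$S_{p^{\pm m_{ji}}}(x_i^\pm(k),x_i^\pm(k');x_j^\pm(l))=0$ if $a_{ij}=-1$.
\end{defi}

Its one-parameter counterpart is as follows, with relations numbered to
match.

\begin{defi}
The algebra $\bL$ has generators $X_i^\pm(k)$, $H_i(\ell)$, $K_i^{\pm1}$,
$\kappa^{\pm1}$, with the following relations, where $C=\kappa^2$.

\rel{d1} $\kappa$ is central, $K_i$ commutes with $K_j$ and $H_j(\ell)$,
and $K_iX_j^\pm(k)K_i^{-1}=q^{\pm a_{ij}}X_j^\pm(k)$.

\rel{d2} $\nu[H_i(\ell),H_j(\ell')]=\delta_{\ell+\ell',0}\,b_{ij}(\ell)(C^\ell-C^{-\ell})$.

\rel{d6} $[H_i(\ell),X_j^\pm(k)]=\pm b_{ij}(\ell)\kappa^{\mp|\ell|}X_j^\pm(k+\ell)$.

\rel{d7} $R_{ij}^\pm(k,l):=[X_i^\pm(k+1),X_j^\pm(l)]_{q^{\pm a_{ij}}}
+[X_j^\pm(l+1),X_i^\pm(k)]_{q^{\pm a_{ij}}}=0$.

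\rel{d8} $\nu[X_i^+(k),X_j^-(l)]=\delta_{ij}\bigl(\kappa^{k-l}K_i\psi_i(k+l)
-\kappa^{l-k}K_i^{-1}\phi_i(-k-l)\bigr)$, where
\[
\sum_{d\in\ZZ}\psi_i(d)z^d=\exp\Bigl(\nu\sum_{\ell>0}H_i(\ell)z^\ell\Bigr),\quad
\sum_{d\in\ZZ}\phi_i(d)z^d=\exp\Bigl(-\nu\sum_{\ell>0}H_i(-\ell)z^\ell\Bigr).
\]

\rel{d9} $[X_i^\pm(k),X_j^\pm(l)]=0$ if $a_{ij}=0$, and
$S_1(X_i^\pm(k),X_i^\pm(k');X_j^\pm(l))=0$ if $a_{ij}=-1$.
\end{defi}

\pa{3.2} Since $n>2$, every $i\in I$ has a neighbor in $I$. This makes
most of the above relations redundant.

\begin{prop}
The algebra $\bL$ is presented by the generators $X_i^\pm(k)$,
$K_i^{\pm1}$, a central invertible generator $\kappa$, and the following
relations.

\rel{R1} For every $(k_i)\in\ZZ^I$, the elements $X_i^+(k_i)$,
$X_i^-(-k_i)$, $C^{k_i}K_i$ satisfy the relations \eqref{DJ} of $\bV$.

\rel{R2} $R_{ij}^\pm(k,l)=0$ whenever $a_{ij}=-1$.
\end{prop}

\begin{proof}
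Let $\bL'$ be the algebra so presented. The relations (R1), (R2) hold in
$\bL$, and by (d8) the listed elements generate $\bL$. So it is enough
to find elements $H_i(\ell)\in\bL'$ for which all relations of $\bL$
hold. We use the two $\KK$-linear anti-automorphisms of $\bL'$ given by
\begin{alignat*}{3}
\xi&:\ X_i^\pm(k)\mapsto X_i^\mp(k),&\qquad K_i&\mapsto K_i,&\qquad \kappa&\mapsto\kappa^{-1},\\
\eta&:\ X_i^\pm(k)\mapsto X_i^\pm(-k),&\qquad K_i&\mapsto K_i^{-1},&\qquad \kappa&\mapsto\kappa.
\end{alignat*}
They preserve (R1), and send $R_{ij}^\pm(k,l)$ to
$-q^{\pm a_{ij}}R_{ij}^\mp(k,l)$ and $R_{ij}^\pm(-k-1,-l-1)$
respectively. Note that $R^\pm_{ij}(k,l)=0$ for all $i\ne j$.

\smallskip
\emph{Step 1: $R_{ii}^+(k,k)=0$.} Let $j$ be a neighbor of $i$. The Serre
relation in (R1) reads $[X_i^+(k),[X_i^+(k),X_j^+(1)]_q]_{q^{-1}}=0$. By
(R2), it is equivalent to
\[
\bigl[X_i^+(k),[X_i^+(k+1),X_j^+(0)]_{q^{-1}}\bigr]_{q^{-1}}=0.
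\]
Taking the commutator with $X_j^-(0)$ replaces $X_j^+(0)$ by
$(K_j-K_j^{-1})/\nu$. The term $K_j^{-1}$ contributes nothing, and we are
left with $[X_i^+(k),X_i^+(k+1)]_{q^{-2}}K_j=0$, as required.

\smallskip
\emph{Step 2: two identities.} Put
\[
P_i(k,l)=\nu\kappa^{l-k}K_i^{-1}[X_i^+(k),X_i^-(l)]\quad(k+l>0),
\qquad P_i(k,-k)=1.
\]
These elements commute with every $K_j$, and $\xi P_i(k,l)=P_i(l,k)$.
Suppose that $k+k'\ge0$, and that $i\ne j$ or $k=l$. Write $a=a_{ij}$ and
$B(k)=[X_i^+(k),X_i^-(k')]$. The commutator of $R_{ij}^+(k,l)=0$ with
$X_i^-(k')$ gives
\[
[B(k+1),X_j^+(l)]_{q^a}+[X_j^+(l+1),B(k)]_{q^a}=0.
\]
Multiplying on the left by $\nu\kappa^{k'-k-1}K_i^{-1}$, we get
\begin{equation}\label{PX}
[P_i(k+1,k'),X_j^+(l)]=\kappa^{-1}\bigl(q^aP_i(k,k')X_j^+(l+1)
-q^{-a}X_j^+(l+1)P_i(k,k')\bigr).
\end{equation}
When $k+k'=0$, the calculation produces $1-C^{-2k}K_i^{-2}$ in place of
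$P_i(k,k')$, but the term with $K_i^{-2}$ cancels on the right side.

Next, suppose that $h$ commutes with $K_j$ and that, for some $b\in\KK$
and $d>0$, we have $[h,X_j^\pm(k)]=\pm b\kappa^{\mp d}X_j^\pm(k+d)$ for
all $k$. The Jacobi identity gives
\begin{equation}\label{hP}
[h,P_j(k,l)]=b\bigl(P_j(k+d,l)-P_j(k,l+d)\bigr)\qquad(k+l\ge0).
\end{equation}
This includes $k+l=0$, since $h$ commutes with $[X_j^+(k),X_j^-(-k)]$.

\smallskip
\emph{Step 3: $P_i(k,l)$ depends only on $k+l$.} Let $i,j$ be neighbors.
By \eqref{PX}, both $P_i(1,0)$ and $P_i(0,1)$ have commutator
$-\nu\kappa^{-1}X_j^+(l+1)$ with $X_j^+(l)$. Applying $\xi$ to the second
statement, we see that \eqref{hP} holds for $h=P_i(1,0)$, $b=-\nu$,
$d=1$. For $k+l=0$ it says $P_j(k+1,l)=P_j(k,l+1)$, which is the claim
for the sum $1$.

Assume the claim for all $i$ and all sums up to $N\ge1$, and denote the
common values by $\psi_i(0),\dots,\psi_i(N)$. Working modulo $z^{N+1}$,
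put $\psi=\sum_d\psi_i(d)z^d$ and define $H_i(1),\dots,H_i(N)$ by
$\log\psi=\nu\sum_\ell H_i(\ell)z^\ell$. All these elements are fixed by
$\xi$. Let $\Sigma$ act on sequences in $\bL'$ by
$(\Sigma y)_l=\kappa^{-1}y_{l+1}$, and let $y$ be the sequence
$(X_j^+(l))_{l\in\ZZ}$, for any $j\in I$. The identities \eqref{PX} with
$k=l$ say that
\[
(\Ad\psi)\,y=\frac{1-q^{-a}z\Sigma}{1-q^{a}z\Sigma}\,y .
\]
As $\Ad\psi$ commutes with $\Sigma$, we may take logarithms:
\[
[\log\psi,y]=\sum_{\ell>0}\frac{q^{a\ell}-q^{-a\ell}}{\ell}\,z^\ell\,\Sigma^\ell y .
\]
This is (d6) for $X^+$ and $0<\ell\le N$, and $\xi$ gives it for $X^-$.
Hence \eqref{hP} applies to these $H_i(\ell)$. It shows that $H_i(1)$
commutes with $\psi_i(d)$ for $d<N$, and that
\[
\Delta:=[H_i(1),\psi_i(N)]=[2]\bigl(P_i(k+1,l)-P_i(k,l+1)\bigr)
\qquad\text{whenever }k+l=N.
\]
Now $\psi_i(1)=\nu H_i(1)$, and $\psi_i(N)-\nu H_i(N)$ lies in the algebra
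generated by the $\psi_i(d)$ with $d<N$. Using \eqref{hP} again and
telescoping, we find
\[
\Delta=-[H_i(N),\psi_i(1)]
=-\frac{[2N]}{N}\bigl(P_i(N+1,0)-P_i(1,N)\bigr)=-\frac{[2N]}{[2]}\Delta .
\]
Since $[2N]+[2]\ne0$, we have $\Delta=0$. This is the claim for the sum
$N+1$.

\smallskip
\emph{Step 4: the relations involving $H_i(\ell)$.} Step 3 defines
$H_i(\ell)$ for $\ell>0$, and proves (d6) for $\ell>0$ and (d8) for
$k+l>0$. Put $H_i(-\ell)=-\eta H_i(\ell)$, so that
$\phi_i(d)=\eta\psi_i(d)$. Then (d1) is clear, and $\eta$ and (R1) give
the remaining cases of (d6) and (d8). By \eqref{hP},
$[H_i(\ell),\psi_j(d)]=0$ for $\ell>0$. Together with $\eta$, this proves
(d2) for indices of the same sign. For $\ell,d>0$, apply
$\ad H_i(-\ell)$ to $\kappa^dK_j\psi_j(d)=\nu[X_j^+(d),X_j^-(0)]$ and use
(d6) and (d8). The terms with $\phi_j$ cancel, leaving
\[
[H_i(-\ell),\psi_j(d)]=b_{ij}(\ell)(C^{-\ell}-C^{\ell})\,\psi_j(d-\ell).
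\]
So the derivation $\ad H_i(-\ell)$ multiplies $\sum_d\psi_j(d)z^d$ by the
central element $b_{ij}(\ell)(C^{-\ell}-C^\ell)z^\ell$, and therefore
sends the logarithm of this series to that element. This is the rest of
(d2).

\smallskip
\emph{Step 5: the rest of {\rm(d7)} and {\rm(d9)}.} By $\xi$, it suffices
to treat $X^+$. Let $Z(k,k')$ be either $R_{ii}^+(k,k')$ or
$S_1(X_i^+(k),X_i^+(k');X_j^+(l))$ with $a_{ij}=-1$. It is symmetric in
$k,k'$, and it vanishes for $k=k'$ by Step 1 or (R1). Suppose that it
vanishes whenever $|k-k'|\le N$, for all $l$ in the second case. Applying
$\ad H_i(1)$ with $k-k'=N$ gives
\[
Z(k+1,k')+Z(k,k'+1)=0.
\]
The second term equals the first if $N=0$, and is zero if $N>0$. Hence
$Z(k+1,k')=0$, and we conclude by induction.
\end{proof}

\pa{3.3} We can now state the main theorem. Put
$\om_\theta=\om_1\cdots\om_{n-1}$, $\om'_\theta=\om'_1\cdots\om'_{n-1}$ and
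\begin{align*}
x_\theta^-(1)&=[x_{n-1}^-(0),\cdots[x_3^-(0),[x_2^-(0),x_1^-(1)]_s]_s\cdots]_s,\\
x_\theta^+(-1)&=[\cdots[[x_1^+(-1),x_2^+(0)]_r,x_3^+(0)]_r\cdots,x_{n-1}^+(0)]_r.
\end{align*}

\begin{theorem}[Drinfel'd Isomorphism]
For $n>2$, there is an algebra isomorphism
$\Psi:U_{r,s}(\slh)\to\cU_{r,s}(\slh)$ which sends $\om_i,\om_i'$
$(i\in I)$, $\gamma^{1/2},\gamma'^{1/2},D,D'$ to the generators of the
same name, and
\begin{alignat*}{2}
e_i&\mapsto x_i^+(0),&\qquad f_i&\mapsto x_i^-(0)\qquad(i\in I),\\
p^{-1}e_0&\mapsto x_\theta^-(1)\,\gamma'^{-1}\om_\theta^{-1},&\qquad
p^{-1}f_0&\mapsto\gamma^{-1}\om_\theta'^{-1}\,x_\theta^+(-1),\\
p^{-2}\om_0&\mapsto\gamma'^{-1}\om_\theta^{-1},&\qquad
p^{-2}\om_0'&\mapsto\gamma^{-1}\om_\theta'^{-1}.
\end{alignat*}
\end{theorem}

\begin{remark}
(1) The powers of $p$ are absent from [HRZ, Theorem 3.12]. Without them,
$\gamma=\om_0\om_\theta$ would be sent both to $\gamma$ and to
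$\gamma'^{-1}=(rs)^{-1}\gamma$. Taking $p^{-1}e_0$, $p^{-1}f_0$,
$p^{-2}\om_0$, $p^{-2}\om_0'$ as the generators at the affine node
changes only (A1), where the two products become $\gamma'^{-1}$ and
$\gamma^{-1}$. In these generators, $\Psi$ is given exactly by the printed
formulas.

(2) We read the relation $\gamma\gamma'=rs$ of [HRZ] as
$\gamma^{1/2}\gamma'^{1/2}=(rs)^{1/2}$. This is how it is used in [HRZ,
Remark 3.3(2)]; with the opposite sign, the computation made there would
force $x_i^-(1)=0$.
\end{remark}

\section{Proof of the Drinfel'd Isomorphism Theorem}

\pa{4.1} Define $X_\theta^-,X_\theta^+\in\bL$ by the formulas for
$x_\theta^-(1),x_\theta^+(-1)$, with $x,r,s$ replaced by $X,q,q^{-1}$. We
first prove the following three theorems, and pass to two parameters in
{\bf 4.5}.

\begin{theorem}
There is a homomorphism $\Psi_q:\bU\to\bL$ such that $\kappa\mapsto\kappa$,
\begin{alignat*}{3}
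E_i&\mapsto X_i^+(0),&\qquad F_i&\mapsto X_i^-(0),&\qquad K_i&\mapsto K_i\quad(i\in I),\\
E_0&\mapsto X_\theta^-CK_\theta^{-1},&\qquad
F_0&\mapsto C^{-1}K_\theta X_\theta^+,&\qquad K_0&\mapsto CK_\theta^{-1}.
\end{alignat*}
\end{theorem}

\begin{theorem}
$\Psi_q$ is surjective.
\end{theorem}

\begin{theorem}
There is a homomorphism $\Phi:\bL\to\bU$ with $\Phi\Psi_q=\mathrm{id}$.
\end{theorem}

Let $\iota:\bV\to\bL$ send $E_i,F_i,K_i$ to $X_i^+(0),X_i^-(0),K_i$, and
write $\bar u_i=\iota(u_i)$. By Proposition 3.3, $\bL$ has automorphisms
$\sigma_i$ $(i\in I)$ given by
\[
\sigma_i(X_i^\pm(k))=(-1)^iX_i^\pm(k\mp1),\qquad\sigma_i(K_i)=C^{-1}K_i,
\]
which fix $\kappa$, and fix $X_j^\pm(k)$ and $K_j$ for $j\ne i$. For
$a_{ij}=-1$, the relations $R_{ij}^+(-1,-1)=0$ and $R_{ij}^-(0,0)=0$ can be
rewritten as
\begin{equation}\label{key}
\begin{aligned}
[\sigma_i\bar E_i,\bar E_j]_q&=[\sigma_j\bar E_j,\bar E_i]_q,\\
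[\bar F_j,\sigma_i\bar F_i]_{q^{-1}}&=[\bar F_i,\sigma_j\bar F_j]_{q^{-1}}.
\end{aligned}
\end{equation}

\pa{4.2} \emph{Proof of Theorem 4.1.} Besides $\iota$, consider the
homomorphisms
\[
\iota'=\sigma_1\,\iota\,c,\qquad \iota''=\sigma_{n-1}\,\iota\,c'
\]
from $\bV$ to $\bL$. By \eqref{cox}, we have $\iota'(u_j)=\bar u_{j+1}$ and
$\iota''(u_{j+1})=\bar u_j$ for $1\le j\le n-2$. We claim that
\begin{equation}\label{glue}
\iota'(u_{n-1})=\iota''(u_1).
\end{equation}
By the formulas for $T_i(u_i)$, it suffices to show, for all three $u$, that
\begin{equation}\label{glue2}
\sigma_1\,\iota\,T_1\cdots T_{n-2}(u_{n-1})
=\sigma_{n-1}\,\iota\,T_{n-1}\cdots T_2(u_1).
\end{equation}
For $u=K$, both sides are $C^{-1}K_\theta$. Otherwise, define operators on
$\bL$ by $A_j(y)=[y,\bar E_j]_q$ if $u=E$, and by
$A_j(y)=[\bar F_j,y]_{q^{-1}}$ if $u=F$. Put $y_j=\sigma_j\bar u_j$. Then
$A_j$ commutes with $A_k$ for $|j-k|>1$, and \eqref{key} says
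$A_{j+1}y_j=A_jy_{j+1}$. Consequently,
\[
w_j=(A_1A_2\cdots A_{j-1})(A_{n-1}A_{n-2}\cdots A_{j+1})\,y_j
\]
does not depend on $j\in I$. By Theorem 2.2, the two sides of
\eqref{glue2} are $w_1$ and $w_{n-1}$. This proves the claim.

Denote the element \eqref{glue} by $\bar u_0$. Since $w_1=-X_\theta^+$ for
$u=E$ and $w_1=-X_\theta^-$ for $u=F$, the elements
$\bar E_0,\bar F_0,\bar K_0$ are those in the theorem. The homomorphisms
$\iota$, $\iota'$, $\iota''$ show that the $\bar u_i$ satisfy \eqref{DJ}
when $i$ runs over
\[
(1,2,\dots,n-1),\qquad(2,\dots,n-1,0),\qquad(0,1,\dots,n-2),
\]
respectively. Each relation \eqref{DJ} of $\bU$ involves at most two
vertices. It therefore omits one of the three distinct vertices
$0,1,n-1$, and so it holds. The relations involving $\kappa$ are
clear.\hfill$\Box$

\pa{4.3} \emph{Proof of Theorem 4.2.} The image of $\Psi_q$ contains
$\kappa^{\pm1}$, $\iota(\bV)$ and $\iota'(\bV)=\sigma_1\iota(\bV)$, hence
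$X_1^\pm(\mp1)$. If it contains $X_i^\pm(\mp1)$, then it contains
$H_i(\pm1)$ by (d8), and then all $X_j^\pm(k)$ with $a_{ij}\ne0$ by (d6).
By induction on $i$, it contains every $X_i^\pm(k)$.\hfill$\Box$

\pa{4.4} \emph{Proof of Theorem 4.3.} With the translations of Proposition
2.3, set $\Phi(\kappa)=\kappa$, $\Phi(K_i)=K_i$ and
\[
\Phi(X_i^+(k))=(-1)^{ik}\Lambda_i^{-k}(E_i),\qquad
\Phi(X_i^-(k))=(-1)^{ik}\Lambda_i^{k}(F_i).
\]
On these generators we have $\Lambda_i\Phi=\Phi\sigma_i$. To check (R1),
apply $\prod_j\Lambda_j^{-k_j}$ to the triples
$\bigl((-1)^{ik_i}E_i,(-1)^{ik_i}F_i,K_i\bigr)$, which satisfy \eqref{DJ}.
The two instances \eqref{key} of (R2) are Proposition 2.3(ii), and all
the others follow on applying powers of $\Lambda_i$ and $\Lambda_j$. By
Proposition 3.3, $\Phi$ is a homomorphism.

The composite $\Phi\iota$ is the natural map $\bV\to\bU$, which commutes
with $T_i$ for $i\in I$. So $\Phi\Psi_q$ fixes $\kappa$ and the $u_i$ with
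$i\in I$, and
\[
\Phi\Psi_q(u_0)=\Phi\,\sigma_1\,\iota\,c(u_{n-1})=\Lambda_1c(u_{n-1})
=\rho(u_{n-1})=u_0.
\]
This proves Theorem 4.3. Thus $\Psi_q$ is an isomorphism.\hfill$\Box$

\pa{4.5} \emph{Proof of Theorem 3.4.} Both the existence and the
bijectivity of $\Psi$ can be tested after a field extension, so we may
assume that $p=v^2$ with $v\in\KK$.

Let $Q=\bigoplus_{i\in I_0}\ZZ\alpha_i$,
$\theta=\alpha_1+\cdots+\alpha_{n-1}$ and $\delta=\alpha_0+\theta$. Grade
$U$ and $\cU$ by $Q$, with $e_i$, $f_i$, $x_i^\pm(k)$, $a_i(\ell)$ in
degrees $\alpha_i$, $-\alpha_i$, $\pm\alpha_i+k\delta$, $\ell\delta$ and
the toral generators in degree $0$. Grade $\bU$ and $\bL$ likewise. The
bilinear form on $Q$ with $m(\alpha_i,\alpha_j)=m_{ij}$ is skew, and
$m(\delta,\cdot)=0$.

\smallskip
\emph{Adjoining fourth roots.} Let $\cA$ be $U$ or $\cU$. Form the skew
Laurent ring over $\cA$ in commuting variables $t_i$ $(i\in I)$, with
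\[
t_iyt_i^{-1}=v^{m(\alpha_i,\beta)}y\qquad(y\in\cA\text{ of degree }\beta).
\]
Conjugation by $\om_i\om_i'$ multiplies such a $y$ by
$v^{-4m(\alpha_i,\beta)}$, so the elements $t_i^4\om_i\om_i'$ are central.
Let $\widetilde\cA$ be the quotient in which they equal $1$. The skew
Laurent ring is free on the monomials
\begin{equation}\label{basis}
t_1^{d_1}\cdots t_{n-1}^{d_{n-1}}\qquad(0\le d_i\le3)
\end{equation}
over the ring of Laurent polynomials in these central elements with
coefficients in $\cA$. Hence $\widetilde\cA$ is a free left $\cA$-module
with basis \eqref{basis}. Extend $\alpha_i\mapsto t_i$ to a homomorphism
$\beta\mapsto t_\beta$ on $Q$ with $t_\delta=1$, and put
$t_0=t_{\alpha_0}=t_\theta^{-1}$.

\smallskip
\emph{Changing the generators.} For $i\in I$, put in both algebras
\[
\kappa=v^{-1}\gamma^{1/2}=v\gamma'^{-1/2},\qquad
K_i=\om_it_i^2=(\om_i't_i^2)^{-1}.
\]
In $\widetilde U$, put also
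\begin{gather*}
E_i=ve_it_i,\qquad F_i=vf_it_i,\qquad E_0=e_0t_0,\qquad F_0=f_0t_0,\\
K_0=p^{-1}\om_0t_0^2=(p^{-1}\om_0't_0^2)^{-1},
\end{gather*}
and in $\widetilde\cU$, put
\[
X_i^\pm(k)=v^{1\pm k}x_i^\pm(k)\,t_i,\qquad H_i(\ell)=p^{1-|\ell|}a_i(\ell).
\]
Let $\Gamma$ be the free abelian group on $t_1,\dots,t_{n-1},D,D'$. The old
generators are recovered from the new ones and $\Gamma$. We claim that
this substitution gives
\begin{equation}\label{smash}
\widetilde U=\bU\rtimes\Gamma,\qquad\widetilde\cU=\bL\rtimes\Gamma,
\end{equation}
where $t_i,D,D'$ act in degree $\beta=\sum_j\beta_j\alpha_j$ by the
scalars $v^{m(\alpha_i,\beta)},r^{\beta_0},s^{\beta_0}$.

Indeed, $\la i,j\ra v^{2m_{ji}}=q^{a_{ij}}$. So (A1)--(A3), (D1) and
(D3)--(D5), together with the relations of the $t_i$, become the relations
describing $\Gamma$, its action, and the elements $K_i,\kappa$. Next, if
$y,y'$ have degrees $\pm\beta,\pm\beta'$ with the same sign, then
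\begin{equation}\label{tw}
[yt_\beta,y't_{\beta'}]_\lambda
=v^{\pm m(\beta,\beta')}\,[y,y']_{\lambda p^{\pm m(\beta',\beta)}}\,t_{\beta+\beta'}.
\end{equation}
If $y_1,y_2$ have degree $\pm\alpha_i$ and $y'$ has degree $\pm\alpha_j$
modulo $\delta$, then likewise
\[
S_1(y_1t_i,y_2t_i;y't_j)=p^{\pm m_{ij}}S_{p^{\pm m_{ji}}}(y_1,y_2;y')\,t_i^2t_j .
\]
Thus (A5)--(A7), (D7) and (D9) become their one-parameter versions, up to
invertible factors. For $y,y'$ of degrees $\alpha_i,-\alpha_j$ modulo
$\delta$, we have $[yt_i,y't_j]=v^{-m_{ij}}[y,y']t_it_j$. Since
$r-s=p\nu$, this converts (A4). It also converts (D8) into (d8), because
\begin{align*}
\gamma'^{-k}\gamma^{-\frac{k+l}2}\om_i(k+l)\,t_i^2
&=v^{l-k}\kappa^{k-l}K_i\psi_i(k+l),\\
\gamma^{l}\gamma'^{\frac{k+l}2}\om'_i(k+l)\,t_i^2
&=v^{l-k}\kappa^{l-k}K_i^{-1}\phi_i(-k-l).
\end{align*}
Lastly, (D2) and (D6) become (d2) and (d6), because $\gamma=pC$,
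$\gamma'=pC^{-1}$ and
$\gamma_\ell^{\pm\ell/2}=v^{\pm\ell}\kappa^{\mp|\ell|}$. This proves
\eqref{smash}.

\smallskip
\emph{Conclusion.} The isomorphism $\Psi_q$ preserves degrees. By
\eqref{smash}, it extends to an isomorphism
$\widetilde\Psi:\widetilde U\to\widetilde\cU$ which is the identity on
$\Gamma$. Repeated use of \eqref{tw} gives
$X_\theta^-=x_\theta^-(1)t_\theta$ and $X_\theta^+=x_\theta^+(-1)t_\theta$,
and $t_\theta$ commutes with both. Hence
\begin{alignat*}{2}
\widetilde\Psi(e_0)&=x_\theta^-(1)\,C\om_\theta^{-1},&\qquad
\widetilde\Psi(f_0)&=C^{-1}\om_\theta'^{-1}x_\theta^+(-1),\\
\widetilde\Psi(\om_0)&=pC\om_\theta^{-1},&\qquad
\widetilde\Psi(\om_0')&=pC^{-1}\om_\theta'^{-1}.
\end{alignat*}
As $C=p\gamma'^{-1}$ and $C^{-1}=p\gamma^{-1}$, these are the formulas of
Theorem 3.4. On the other generators of $U$, the formulas are immediate.
So $\widetilde\Psi$ restricts to the required homomorphism
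$\Psi:U\to\cU$. Since $\widetilde\Psi$ fixes the basis \eqref{basis}, it
is a direct sum of copies of $\Psi$. Therefore $\Psi$ is
bijective.\hfill$\Box$

\end{document}
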